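\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mon}{\mathrm{Map}^{\otimes}}
\newcommand{\Cob}{\mathbb{C}\mathrm{ob}}
\newcommand{\Cosp}{\mathbb{C}\mathrm{osp}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\gl}{\mathrm{gl}\,}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bu}{\bullet}
\newcommand{\Ndt}{\smallskip\noindent}

\begin{document}

\title{Cubical field theories and the cobordism hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study topological field theories defined on {\it cubical} cobordisms, with values in an arbitrary complete multiple $\infty$-category. In every dimension and cubical degree, they are the same as the extended field theories with values in a {\it globular} higher category, which is extracted from the target by means of companions and conjoints. In unbounded degree, every cubical theory preserves transpositions, in an essentially unique way. Combined with the cobordism hypothesis, these results classify the fully extended cubical theories by their value on the point.
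\end{abstract}

\section*{Introduction}

An $n$-cubical cobordism of $k$-manifolds is a compact $(k+n)$-manifold with corners and $n$ pairs of opposite faces. Grandis \cite{Gr} organised these manifolds, for all $n$ at once, into a symmetric cubical structure, and proposed it as the domain of topological quantum field theories (TQFTs) of higher cubical degree. The theories themselves were left aside there. Related structures have been built by Morton \cite{Mo} and Feshbach--Voronov \cite{FV} and, as multiple Segal spaces, in \cite{BM, CS, CHS, GrP}.

The classification of extended TQFTs, conjectured by Baez and Dolan \cite{BD} and developed by Lurie \cite{Lu}, concerns a smaller domain. A {\it globular} cobordism is a cubical one whose faces in direction $i$ are cylinders in all the later directions. A cubical target, on the other hand, can have $n$ unrelated sorts of arrows. One would like to know whether a cubical theory contains more than its globular part, which globular theories extend to cubes, and what is added by asking that transpositions be preserved.

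We answer these questions. Let $A$ be a complete, symmetric monoidal, multiple Segal space. We define its {\it pliable core} $A^\flat$ as the greatest substructure in which every cube has companions and conjoints in all the directions which it does not occupy. We write $\gl$ for the globular part, $\Cob^n(k,\theta)$ for the cubical cobordisms of degree at most $n$ with tangential structure $\theta$, and $\Bord^n(k,\theta)$ for the globular ones.

\Ndt (A) {\it For all $k$, $n$ and $\theta$, restriction is an equivalence of spaces of symmetric monoidal functors} (Theorem \ref{comparison}):
\begin{equation}
\Mon(\Cob^n(k,\theta), A) \;\simeq\; \Mon(\Bord^n(k,\theta), \gl A^\flat).
\end{equation}

\Ndt (B) {\it If $A$ is symmetric cubical, of unbounded degree, then every unoriented theory of unbounded degree with values in $A$ preserves transpositions, in a way which is unique up to a contractible space of choices} (Theorem \ref{symmetry}). Such theories are therefore functors defined on the $(\infty,\infty)$-category of cobordisms.

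\Ndt (C) {\it For $k = 0$, framed cubical theories correspond to the dualisable objects of $A^\flat$. Symmetric unoriented theories of unbounded degree correspond to the homotopy fixed points of the stable orthogonal group on these objects} (Theorem \ref{hypothesis}).

\smallskip
Statement (C) uses the cobordism hypothesis, for which \cite{Lu} gives a detailed outline of proof. Statements (A) and (B) do not depend on it. One consequence of (C) concerns the targets whose objects form an ordinary groupoid, as in \cite{Gr}: a fully extended theory of unbounded degree is then determined by its part of degree 1 (see \ref{low}).

The method comes from the {\it connections} of Brown and Spencer \cite{BS}, by which strict cubical categories fold into globular ones \cite{ABS}. Companions were introduced by Grandis and Par\'e \cite{GP}. Their homotopy coherent theory in two directions is due to Ruit and Loubaton \cite{Ru, Lo, LR}, and we rely on it; the statements used are in \ref{squares}. The idea of bending a face of a cobordism is folklore. We need to perform it coherently, in families, and to show that the resulting structure survives the $n(n-1)/2$ successive foldings which lead from cubes to globes.

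When the target is an infinite loop space, (A) reduces to the known fact that cubical and globular cobordisms have the same classifying space \cite{BM, SP}. Statement (B) has a strict precedent in the construction of transpositions from connections and inverses (see Lucas \cite{Lc}).

Sections 1--4 are categorical. The geometry is in Section 5, where (A) is proved; (B) and (C) are in Sections 6 and 7. We work in the $\infty$-category of spaces, so that limits are homotopy limits. A {\it monomorphism} is an inclusion of connected components. `Monoidal' always means symmetric monoidal, and the word `symmetric' is kept for transpositions.

\section{Multiple Segal spaces and their globular part}

We fix the setting, and decompose the passage from cubes to globes into elementary steps.

\subsection{Multiple Segal spaces}\label{multiple}

Let $I$ be a finite set of {\it directions}. An {\it $I$-simplicial space} $X$ is a presheaf of spaces on $\Delta^I$, with values $X(p)$, for $p = (p_i)_{i \in I}$. It is {\it Segal}, or {\it complete}, if it is a Segal space, or a complete Segal space \cite{Re}, in each variable, for all values of the others. We write $X_{i=0}$ for its restriction to $p_i = 0$.

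An {\it $S$-cube}, for $S \subset I$, is a point of $X(p)$, where $p$ is the characteristic function of $S$. An {\it $(i,j)$-slice} is a bisimplicial space obtained by fixing all the indices except $p_i$, called {\it horizontal}, and $p_j$, called {\it vertical}. A {\it subspace} is a levelwise monomorphism. A Segal subspace of a complete space is complete.

A {\it monoidal} Segal space is a functor $\langle m \rangle \mapsto X\langle m \rangle$ on finite pointed sets, whose Segal maps $X\langle m \rangle \to X\langle 1 \rangle^m$ are equivalences. We treat $\langle m \rangle$ as one more index, and write $\Mon$ for the spaces of maps which are natural in it.

A space of natural transformations is an end. We shall use this fact in the following form.

\Ndt (a) Let $Y \to X$ be a map of diagrams indexed by a category $P$, and $A$ a third diagram. If $\Map(X(a), A(b)) \to \Map(Y(a), A(b))$ is an equivalence for all $a, b \in P$, so is $\Map(X, A) \to \Map(Y, A)$.

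\subsection{Unbounded degree and transpositions}\label{symm}

An injection $J \to I$ gives a restriction functor from $I$-simplicial to $J$-simplicial spaces, by setting the remaining indices equal to $0$. A {\it symmetric cubical space} $A$ is an object of the limit of this diagram of $\infty$-categories. Thus it has a component $A^I$ for each finite set $I$, and $A^J$ is coherently identified with the restriction of $A^I$ along every injection. The bijections of $I$ provide the transpositions. We say that $A$ is Segal, complete or monoidal when its components are, compatibly with the restrictions.

We write $A^n$ for the component on $\{1, \dots, n\}$. Keeping only the sequence $(A^n)$, with the standard inclusions, amounts to forgetting the transpositions.

\subsection{The globular part}\label{globular}

Say that $X$ is {\it $(i,j)$-globular} if $X_{i=0}$ is constant in direction $j$. Let $p^i$ be the multi-index $p$ with $p_i$ replaced by $0$, let $p^{ij} = (p^i)^j$, and put
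\begin{equation}\label{Gij}
G_{ij}X(p) \;=\; X(p) \times_{X(p^i)^{p_i+1}} X(p^{ij})^{p_i+1}.
\end{equation}
This object is $(i,j)$-globular, and is Segal if $X$ is. It is the coreflection of $X$ into $(i,j)$-globular objects. Indeed, mapping $Y$ to the last two terms of (\ref{Gij}) gives $\Map(Y_{i=0}, X_{i=0})$ and $\Map(Y_{i=0}, X_{i=j=0})$, and these agree when $Y_{i=0}$ is constant in direction $j$.

Now let $I = \{1, \dots, n\}$. We order the pairs $i < j$ lexicographically, and apply the functors $G_{ij}$ in this order.

\begin{lemma}\label{steps}
After each step, the object obtained is the coreflection of $X$ into the objects which are globular for all the pairs used so far.
\end{lemma}

\begin{proof}
Let $Y$ be globular for the pairs $(a,b)$ which precede $(i,j)$. It suffices to see that $G_{ij}Y$ is too. If $a < i$, then $Y_{a=0}$ is constant in all the directions after $a$, and $G_{ij}$ does not change it. If $a = i$ and $b < j$, then $(G_{ij}Y)_{i=0} = Y_{i=j=0}$ is constant in direction $b$.
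\end{proof}

The final object is the {\it globular part} $\gl X$. For $X$ Segal, it is the underlying $n$-fold Segal space of Haugseng \cite{Ha}. The functor $\gl$ preserves limits and commutes with restriction to the first $n-1$ directions.

In a complete Segal space, the degeneracies defined on the space of objects are monomorphisms. Therefore, if $A$ is complete, $\gl A$ is a Segal subspace of $A$. It is then complete, that is, an $(\infty,n)$-category.

\section{Folding in two directions}

After reviewing companions, we put the results of Loubaton and Ruit in a form which applies to a non-complete domain. This is necessary because the Segal spaces of cobordisms need not be complete.

\subsection{Review of companions}\label{companions}

Let $D$ be a double Segal space. A horizontal arrow $F \colon x \to y$ is a {\it companion} of a vertical arrow $f \colon x \to y$ if there are squares
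\begin{equation}\label{binding}
\begin{array}{c}\xymatrix@C=28pt@R=22pt{
x \ar@{=}[r] \ar@{=}[d] \ar@{}[rd]|{\eta} & x \ar[d]^f &&
x \ar[r]^F \ar[d]_f \ar@{}[rd]|{\varepsilon} & y \ar@{=}[d] \\
x \ar[r]_F & y && y \ar@{=}[r] & y }\end{array}
\end{equation}
whose vertical and horizontal composites are homotopic, relative to their boundaries, to the identity squares of $f$ and $F$. A {\it conjoint} of $f$ is a companion in the horizontal opposite of $D$. Both relations are invariant under exchanging the two directions.

We write $HD = G_{12}D$ for the globular part. A companion and a conjoint of the same vertical arrow form an adjunction in $HD$, whose unit and counit are pasted from their squares \cite{GP, Sh}.

\subsection{Two theorems on squares}\label{squares}

An $(\infty,2)$-category $B$ has a complete double Segal space of lax squares, $\Sq B(p,q) = \Map([q] \otimes [p], B)$. Here $\otimes$ is the Gray product, oriented so that $H\Sq B = B$. In particular, $\Sq[m](p,q)$ is the set of monotone maps $[p] \times [q] \to [m]$. A map $\Sq[1] \to D$ provides a diagram (\ref{binding}) in $D$. We use the following results.

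\Ndt (a) (Loubaton--Ruit \cite{LR}, Theorem A; Ruit \cite{Ru} for $m = 1$.) If $C$ is a complete double Segal space, the restrictions
\begin{equation}
C(0,m) \longleftarrow \Map(\Sq[m], C) \longrightarrow C(m,0)
\end{equation}
are monomorphisms. Their images consist of the strings whose arrows all have companions, respectively are companions.

\Ndt (b) (Loubaton \cite{Lo}, the effectivity theorem for $(1,1)$-double categories.) Consider the essentially surjective functors $E \to B$, from an $(\infty,1)$-category to an $(\infty,2)$-category. The construction
\begin{equation}\label{cech}
N(E \to B)(p,q) \;=\; \Sq B(p,q) \times_{\Map([q],B)^{p+1}} \Map([q],E)^{p+1}
\end{equation}
is an equivalence between the $\infty$-category of such functors and that of the vertically complete double Segal spaces in which every vertical arrow has a companion.

\smallskip
Since $\Map(\Sq[1], -)$ preserves limits, (a) has this consequence.

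\Ndt (c) In a limit of complete double Segal spaces, an arrow has a companion (or a conjoint) if and only if each of its components has one.

\subsection{Folding a double Segal space}

\begin{prop}\label{fold2}
Let $D$ be a double Segal space in which every vertical arrow has a companion. Let $C$ be a complete double Segal space in which every vertical arrow has a companion and every horizontal arrow is a companion. Then $\Map(D, C) \to \Map(HD, C)$ is an equivalence.
\end{prop}

\begin{proof}
(A) {\it The target.} By \ref{squares}(b), $C = N(E \to B)$. For fixed $q$, the Segal space $C(\bu,q)$ is obtained from the complete Segal space $\Sq B(\bu,q)$ by changing its objects along
$$u_q \colon \Map([q],E) \to \Map([q],B).$$
Its completeness says that the diagonal of $u_q$ is an equivalence, that is, $u_q$ is a monomorphism.

The map $u_0$ is surjective on components. So is $u_1$: an arrow of $B$ gives a horizontal arrow of $C$, this is the companion of an arrow $f$ of $E$, and by the uniqueness of companions in $\Sq B$ it is equivalent to the image of $f$. Hence $E$ is the underlying $(\infty,1)$-category of $B$, and $C = \Sq B$.

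\Ndt (B) {\it Lifting equivalences.} We claim that the map of Segal spaces
$$\pi \colon D(p,\bu) \to D(0,\bu)^{p+1}$$
lifts equivalences with a prescribed source. By the Segal condition we can take $p = 1$, and move one endpoint at a time.

Let $U \colon x \to y$ be horizontal, and let $f \colon y \to y'$ be a vertical equivalence with companion $F$. Pasting $\eta$ to the right of the identity square of $U$ gives an arrow $U \to FU$ of $D(1,\bu)$ over $(1,f)$. This arrow is cocartesian. In fact, composition with it takes the squares with top $FU$ and right side $h$ to those with top $U$ and right side $hf$. An inverse is given by pasting on the right the column formed by $\varepsilon$ and the identity square of $h$, because of the two equations of (\ref{binding}). A cocartesian arrow over an equivalence is an equivalence. At the endpoint $x$ one argues dually, with the cartesian arrow given by the square $\varepsilon$ of the inverse equivalence.

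\Ndt (C) {\it Completing the domain.} Let $\hat D(p,\bu)$ be the completion of $D(p,\bu)$. Completion preserves a pullback of Segal spaces if one of the two given maps lifts equivalences: the comparison is always fully faithful, and the lifting property makes it essentially surjective. By (B), $\hat D$ is therefore a double Segal space. Its vertical arrows come from $D$, up to homotopy, and have companions. Thus $\hat D = N(E' \to B')$, and \ref{squares}(b) together with (A) gives
\begin{equation}\label{BB}
\Map(D, C) \simeq \Map(\hat D, C) \simeq \Map(B', B).
\end{equation}
Here $g \colon B' \to B$ corresponds to the composite $D \to \Sq B' \to \Sq B$.

Consider now $HD \to H\Sq B' = B'$. Again by (B), the vertical completion of $HD$ is obtained from $B'$ by changing its objects along $D(0,0) \to B'(0,0)$, a map surjective on components. So $HD \to B'$ is a vertical completion, followed by a map which is fully faithful and essentially surjective in each vertical degree. Since $C$ is complete in both directions, \ref{multiple}(a) gives
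$$\Map(HD, C) \simeq \Map(B', C) \simeq \Map(B', HC) = \Map(B', B).$$
Under this equivalence and (\ref{BB}), the restriction map is the identity.
\end{proof}

\section{The pliable core}

We single out the part of a target which a cubical field theory can reach.

\subsection{Cubes which turn}\label{turn}

Let $c$ be an $S$-cube of a Segal space $X$. For $j \in S$ and $i \notin S$, it is a vertical arrow of an $(i,j)$-slice. We say that $c$ {\it turns} if it has a companion and a conjoint there, for all such $i$ and $j$. We say that $X$ is {\it pliable} if all its cubes turn.

Let $A$ be complete and pliable. Each slice of $A$ is a limit of slices whose fixed indices are $0$ or $1$. By \ref{squares}(c), in every slice each vertical arrow has a companion and a conjoint. Exchanging $i$ and $j$, each horizontal arrow is a companion and a conjoint.

\subsection{Constructing the core}

\begin{prop}\label{core}
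A complete space $A$ has a greatest pliable Segal subspace $A^\flat$, and every map to $A$ from a pliable Segal space factors through it. If $A$ is monoidal, so is $A^\flat$.
\end{prop}

\begin{proof}
Let $A' \subset A$ consist of the points $x \in A(p)$ such that every cube obtained from $x$ by simplicial operators turns in $A$. Degeneracies of cubes which turn do so. To prove that $A'$ is Segal, it remains to see that a composite in direction $l$ of cubes of $A'$ turns in $A$.

Consider a pair $(i,j)$ for this composite; then $i \neq l$. If $j = l$, companions and conjoints compose. If $j \neq l$, the string of cubes is a vertical arrow in a fibre product of $(i,j)$-slices. Its components are the given cubes and their common faces, which turn. By \ref{squares}(c) the string has a companion and a conjoint, and so has its image under composition.

Thus $A'$ is Segal, and hence complete. Iterate, and put
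\begin{equation}
A^\flat \;=\; A \cap A' \cap A'' \cap \cdots .
\end{equation}
A cube of $A^\flat$ turns in every term, and therefore in the intersection, by \ref{squares}(c). Maps preserve companions and conjoints, so that a map from a pliable space lands in every term, by induction. Finally, the construction is functorial and preserves finite products.
\end{proof}

For a complete {\it symmetric} cubical space $A$, we make the same construction with infinitely many directions available. An $S$-cube then turns if and only if it does so in $A^{S \sqcup \{i\}}$, for one new direction $i$. This condition is invariant under injections. We get a symmetric cubical subspace $A^\flat$, all of whose components are pliable.

\subsection{Adjoints}

\begin{prop}\label{adjoints}
If $A$ is complete and pliable, with $n$ directions, every $r$-morphism of $\gl A$ has a left and a right adjoint, for $0 < r < n$.
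\end{prop}

\begin{proof}
Let $Y$ be the coreflection of $A$ for the pairs $(a,b)$ with $a < r$. As in (\ref{Gij}), the coreflection for all the pairs with a given first term $a$ sends $X$ to
$$X(p) \times_{X(p^a)^{p_a+1}} X(p_1, \dots, p_{a-1}, 0, \dots, 0)^{p_a+1}.$$
Hence the $(r,r+1)$-slice $D = Y(1, \dots, 1, \bu, \bu, 0, \dots, 0)$ is a finite limit of slices of $A$ and of constant double spaces. By \ref{squares}(c), it has the properties listed in \ref{turn}.

The corresponding slice of $\gl A$ is $HD$, and the $r$-morphisms are the horizontal arrows of $D$. Such an arrow is the companion of a vertical arrow, whose conjoint is an adjoint on one side. It is also the conjoint of a vertical arrow, whose companion is an adjoint on the other side.
\end{proof}

\section{Connections and folding in higher degree}

We want to apply Proposition \ref{fold2} at each step of \ref{globular}. In a non-complete space companions need not be unique, and \ref{squares}(c) is not available to carry them through the pullbacks (\ref{Gij}). We use a coherent choice of companions.

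\subsection{Connections}

Let $Q$ be the colimit-preserving functor from simplicial to bisimplicial spaces with $Q\Delta^m = \Sq[m]$. Then
\begin{equation}
QV(0,\bu) \;=\; V \;=\; QV(\bu,0),
\end{equation}
and $Q$ takes a constant object to the same constant. If $V$ has directions $I \setminus \{i\}$, we write $Q_{ij}V$ for the result of applying $Q$ in direction $j$, the new horizontal direction being $i$.

An {\it $(i,j)$-connection} on $X$ is a map
\begin{equation}
\gamma \colon Q_{ij}V \to X
\end{equation}
whose restrictions to $p_i = 0$ and to $p_j = 0$ are equivalences. In the monoidal case, $V$ and $\gamma$ are also natural in $\langle m \rangle$. Every arrow $\Delta^1 \to V$ gives a map from $\Sq[1]$ to a slice of $X$. Thus all the vertical arrows of the $(i,j)$-slices have companions.

\subsection{Partially folded spaces}

\begin{lemma}\label{persist}
Let $X$ be a Segal space with an $(i,j)$-connection, where $i < j$. Let $Y$ be its coreflection for the pairs which precede $(i,j)$. Then every vertical arrow of every $(i,j)$-slice of $Y$ has a companion.
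\end{lemma}

\begin{proof}
Identify $V$ with $X_{i=0}$, and consider
\begin{equation}\label{Z}
Z = Q_{ij}(Y_{i=0}) \longrightarrow Q_{ij}(X_{i=0}) \longrightarrow X.
\end{equation}
For $a < i$, the object $Y_{a=0}$ is constant in all the directions after $a$. So is $Z_{a=0}$, because $Q$ preserves constants. For $i < b < j$, the object $Z_{i=0} = Y_{i=0}$ is constant in direction $b$. Hence $Z$ is globular for all the preceding pairs, and (\ref{Z}) lifts to a map $Z \to Y$, by Lemma \ref{steps}.

This lift is the identity for $p_i = 0$. Indeed $Y_{i=0}$, regarded as constant in direction $i$, is also globular for the preceding pairs. Its two maps to $Y$, the canonical one and the one through $Z$, agree in $X$; therefore they agree.

A vertical arrow of a slice of $Y$ is an arrow of $Y_{i=0}$. It gives a map from $\Sq[1]$ to the slice of $Z$, and then to that of $Y$.
\end{proof}

\subsection{The folding theorem}

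\begin{thm}\label{fold}
Let $X$ be a monoidal Segal space with $n$ directions, having an $(i,j)$-connection for all $i < j$. Let $A$ be monoidal, complete and pliable. Then
$$\Mon(X, A) \to \Mon(\gl X, \gl A)$$
is an equivalence.
\end{thm}

\begin{proof}
Consider a step $G_{ij}Y \to Y$ in the construction of $\gl X$. On each $(i,j)$-slice $D$ of $Y$, it is the map $HD \to D$. By Lemma \ref{persist} and \ref{turn}, Proposition \ref{fold2} applies to $D$ and to any $(i,j)$-slice of $A$. Now use \ref{multiple}(a), where $P$ carries the other $n-2$ indices and $\langle m \rangle$: the map $\Mon(Y, A) \to \Mon(G_{ij}Y, A)$ is an equivalence.

Composing all the steps, we get $\Mon(X, A) \simeq \Mon(\gl X, A)$. The last space is $\Mon(\gl X, \gl A)$, since $\gl$ is a coreflection.
\end{proof}

Notice that no compatibility between the connections of different pairs has been required.

\section{Bending cobordisms}

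We construct connections on cubical cobordisms, and deduce the comparison of cubical and globular theories.

\subsection{Cubical cobordisms}\label{cob}

Fix $k \ge 0$, a finite set $I$, and a vector bundle $\theta$ of rank $d \ge k + |I|$. A {\it $\theta$-structure} on an $e$-manifold $W$ is a bundle map $\R^{d-e} \oplus TW \to \theta$. A {\it family of shape $p$} over a manifold $U$ consists of:

\Ndt (i) a closed submanifold $W \subset U \times \R^I \times \R^\infty$, proper over $U \times \R^I$, whose projection to $U$ is a submersion with fibres of dimension $k + |I|$, together with a fibrewise $\theta$-structure;

\Ndt (ii) smooth functions $t^i_0 \le \dots \le t^i_{p_i} \colon U \to \R$, the {\it cuts} in direction $i$.

\Ndt Write $x_i$ for the coordinates of $\R^I$. The data must satisfy this condition in each fibre:

\Ndt (iii) let $w$ be a point with $t^i_0 \le x_i(w) \le t^i_{p_i}$ for all $i$; then the differentials $dx_i$, for those $i$ such that $x_i(w)$ is a cut, are linearly independent at $w$.

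\smallskip
These families form a sheaf on manifolds. Its representing space \cite{MW}, the realisation of the simplicial set of families over extended simplices, is $\Cob^I(k,\theta)(p)$. Simplicial operators omit or repeat cuts. The monoidal structure is given by labelling the components of $W$ with $1, \dots, m$. We omit $\theta$ in the unoriented case, where no structure is given. We recall three standard facts on this construction (see \cite{Lu, CS, CHS, GrP}).

\Ndt (a) It is a monoidal Segal space. Its space of $S$-cubes is the moduli space of compact $(k+|S|)$-dimensional $\theta$-manifolds with corners, with a pair of opposite faces for each direction in $S$.

\Ndt (b) The {\it cylinder map} $M \mapsto \R \times M$, with one cut at $0$ in the new direction $i$, is an equivalence $\Cob^{I \setminus \{i\}}(k,\theta) \to \Cob^I(k,\theta)_{i=0}$. This expresses the contractibility of spaces of collars. The cylinder maps make $\Cob(k) = (\Cob^I(k))_I$ a symmetric cubical space.

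\Ndt (c) The globular part $\Bord^n(k,\theta) = \gl \Cob^n(k,\theta)$ consists of the cobordisms whose faces in direction $i$ are given as cylinders in the later directions. Its completion is the usual $(\infty,n)$-category of cobordisms, with closed $k$-manifolds as objects.

\smallskip
We also need the following case of the relative surjectivity criterion of \cite{MW}, Section 2.

\Ndt (d) Suppose a map of sheaves has this property: every section of the codomain over $U$, with a lift near a closed set $K$, has a lift over $U$ which agrees with the given one near $K$. Then it induces an equivalence of representing spaces.

\subsection{Connections on cobordisms}

\begin{thm}\label{bend}
The monoidal Segal space $\Cob^I(k,\theta)$ has an $(i,j)$-connection for all $i \neq j$, and is pliable.
\end{thm}

\begin{proof}
Put $V = \Cob^{I \setminus \{i\}}(k,\theta)$. We construct maps
\begin{equation}\label{zigzag}
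Q_{ij}V \longrightarrow T^0 \longleftarrow T \longrightarrow \Cob^I(k,\theta),
\end{equation}
the second of which is an equivalence. The labels, and the cuts in the directions other than $i, j$, are carried along unchanged. We write $(p,q)$ for $(p_i,p_j)$.

Let $M$ be a manifold occurring in $V$, and let $z$ be its coordinate in direction $j$. Let $M^\circ \subset M$ be the part where the other coordinates lie between their first and last cuts. For $w \in M^\circ$, let $S(w)$ be the set of directions $l \neq j$ in which $w$ lies on a cut. A real number $c$ is {\it semiregular} if the $dx_l$, for $l \in S(w)$, are independent at every $w \in M^\circ$ with $z(w) = c$. It is {\it regular} if these differentials together with $dz$ are independent there. Since $z$ is proper on $M^\circ$, both conditions are open, also in families.

\Ndt (A) {\it The first map.} Let $T^0(p,q)$ represent the families of pairs $(M,c)$, where $c = (c_{ab})$ is a monotone map $[p] \times [q] \to \R$, each $c_{ab}$ is regular, and the interval $[c_{00}, c_{pq}]$ consists of semiregular values. Thus $T^0(0,\bu) = V = T^0(\bu,0)$.

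Composing the cuts $[m] \to \R$ of an element of $V(m)$ with a monotone map $[p] \times [q] \to [m]$ gives maps $V(m) \times \Sq[m] \to T^0$. They are compatible with the operators on $[m]$, and so define $Q_{ij}V \to T^0$. This map is the identity for $p = 0$ and for $q = 0$.

\Ndt (B) {\it The second map.} A {\it slope} will be a smooth function $\varphi \colon \R^2 \to \R$, with $\varphi_x > 0$ and $\varphi_y > 0$, such that each $\varphi(x,-)$ is onto $\R$. Let $T(p,q)$ represent the families $(M,c,s,t,\varphi)$, where $(M,c)$ is as above, $s_0 \le \dots \le s_p$ and $t_0 \le \dots \le t_q$ are real numbers, $\varphi$ is a slope, and
\begin{equation}\label{near}
\text{all the values between $\varphi(s_a,t_b)$ and $c_{ab}$, ends included, are regular.}
\end{equation}
The simplicial operators act on $c$, $s$ and $t$. Condition (\ref{near}) is open. For fixed $(M,c,s,t)$, the slopes which satisfy it form a convex set.

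We apply \ref{cob}(d) to the forgetful map $T \to T^0$. Let $(M,c)$ be given over $U$, and $(s,t,\varphi)$ over a neighbourhood $U_0$ of $K$. Choose a smooth $\lambda \colon U \to [0,1]$, supported in $U_0$ and equal to $1$ near $K$, and put
$$s'_a = \lambda s_a + (1-\lambda)a, \qquad t'_b = \lambda t_b + (1-\lambda)b.$$
At a point of $U$ where $\lambda = 1$, the given slope satisfies (\ref{near}) for $(s',t')$.

At any other point, $s'$ and $t'$ are strictly increasing. Let $h_0 = 1$ and $h_{p+1} = 0$. For $1 \le a \le p$, let $h_a$ be a smooth non-decreasing function, equal to $0$ up to $s'_{a-1}$ and to $1$ from $s'_a$ on. Put $\rho_a = h_a - h_{a+1} \ge 0$, define $\sigma_b$ in the same way from $t'$, and let
\begin{equation}
\varphi(x,y) \;=\; \delta\,(x+y) + \sum_{a,b} c_{ab}\, \rho_a(x)\, \sigma_b(y).
\end{equation}
The sum is bounded and takes the value $c_{ab}$ at $(s'_a,t'_b)$. It is non-decreasing in $x$, because
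$$\textstyle\sum_a c_{ab}\rho_a = c_{0b} + \sum_{a \ge 1}(c_{ab} - c_{a-1,b})h_a,$$
and similarly in $y$. For small $\delta > 0$ we have a slope which satisfies (\ref{near}).

By openness, a slope which works at one point of $U$ works nearby. By convexity, these local choices can be combined by a partition of unity, keeping the given one near $K$. So $T \to T^0$ is an equivalence.

\Ndt (C) {\it The third map.} Given $(M,c,s,t,\varphi)$, let $W$ be the preimage of $\R \times M$ under the diffeomorphism
\begin{equation}
(x,y) \mapsto (x, \varphi(x,y))
\end{equation}
of the $(i,j)$-plane. It inherits a $\theta$-structure and is proper over $\R^I$. We give it the cuts $s$ in direction $i$ and $t$ in direction $j$, and check \ref{cob}(iii).

Identify $W$ with $\R \times M$, and let $(x,w)$ be a point where the condition is required. Then $w \in M^\circ$, and $z(w)$ lies between $\varphi(s_0,t_0)$ and $\varphi(s_p,t_q)$. By (\ref{near}) this value is semiregular, and the $dx_l$ with $l \in S(w)$ are independent. These differentials, as well as $dz$, vanish on the direction of the factor $\R$. Neither $dx$ nor
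$$dy = (dz - \varphi_x\, dx)/\varphi_y$$
vanishes on it. Hence either one of $dx$, $dy$ can be added to the $dx_l$, keeping independence. Both are needed only when $(x,y) = (s_a,t_b)$. In that case $z(w)$ is regular, and $dx, dy$ span the same space as $dx, dz$. This proves (iii), and (\ref{zigzag}) defines a map $\gamma \colon Q_{ij}V \to \Cob^I(k,\theta)$.

\Ndt (D) {\it The two restrictions.} For $p = 0$, the map $T \to T^0$ has the section $s_0 = 0$, $t = c$, $\varphi = x+y$. So $\gamma$ takes $M$ to the preimage of $\R \times M$ under $(x,y) \mapsto (x, x+y)$. The linear isomorphisms $(x, \mu x + y)$, for $0 \le \mu \le 1$, deform this map to the cylinder map. Condition (iii) is preserved, since it only concerns the line $x = 0$, where $dx$ is among the differentials.

For $q = 0$, use the section $s = c$, $t_0 = 0$, $\varphi = x+y$. Deform $(x, x+y)$ first through $((1-\mu)x - \mu y,\; x+y)$, and then through $(-y,\; x + (1-\mu)y)$. All these maps have determinant $1$, and their second component is $x$ on the line $y = 0$; thus (iii) is preserved. We arrive at the cylinder map followed by a quarter turn of the plane, which is an isomorphism $\Cob^I_{i=0} \to \Cob^I_{j=0}$.

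By \ref{cob}(b) both restrictions are equivalences, and $\gamma$ is a connection.

\Ndt (E) {\it Conjoints.} We now know that every cube has all its companions. The reflection $x_i \mapsto -x_i$ is an isomorphism between $\Cob^I(k,\theta)$ and its opposite in direction $i$. The latter has therefore all companions too, and these are the required conjoints.
\end{proof}

\subsection{Cubical and globular theories}

\begin{thm}\label{comparison}
Let $A$ be a complete monoidal space with $n$ directions. For all $k$ and $\theta$, restriction is an equivalence
$$\Mon(\Cob^n(k,\theta), A) \;\simeq\; \Mon(\Bord^n(k,\theta), \gl A^\flat).$$
Thus an extended theory with values in $\gl A$ extends to cubical cobordisms if and only if it takes values in $A^\flat$, and in this case the space of its extensions is contractible.
\end{thm}

\begin{proof}
By Theorem \ref{bend} and Proposition \ref{core}, every cubical theory takes values in $A^\flat$. By Theorem \ref{bend} again, Theorem \ref{fold} applies to $\Cob^n(k,\theta)$ and $A^\flat$. The last assertion holds because $\gl A^\flat$ is the intersection of the subspaces $\gl A$ and $A^\flat$ of $A$.
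\end{proof}

\section{Transpositions in unbounded degree}

Two directions of a cube can be exchanged by three bendings, if a spare direction is available. In unbounded degree there is always one, and we show that this forces a theory to be symmetric.

\subsection{Theories on a set of directions}

Let $A$ be a complete monoidal symmetric cubical space. A {\it theory of unbounded degree} is a point of $\lim_n \Mon(\Cob^n(k), A^n)$. A {\it symmetric theory} is a monoidal map $\Cob(k) \to A$ of symmetric cubical spaces.

Every cube of $\Cob(k)$ turns, so that theories of both kinds take values in $A^\flat$. We put
\begin{equation}
F(I) = \Mon(\Cob^I(k), (A^\flat)^I)
\end{equation}
for $I$ finite. For $I$ countable, $F(I)$ is the limit over the finite subsets of $I$. This gives a contravariant functor on the category $\mathcal I$ of countable sets and injections. The space of theories of unbounded degree is $F(\N)$. By \ref{symm}, the space of symmetric theories is the limit of $F$ over the finite sets.

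\subsection{Changing one direction}

We write $K + i$ for the set obtained by adding a new element $i$ to $K$.

\begin{lemma}\label{filler}
For $K$ finite, the square of restrictions below has a diagonal filler.
\begin{equation}\label{sq}
\begin{array}{c}\xymatrix@C=30pt@R=22pt{
F(K+i+j) \ar[r] \ar[d] & F(K+j) \ar[d] \\
F(K+i) \ar[r] \ar@{-->}[ru] & F(K) }\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Let $I = K+i+j$, let $\gamma \colon Q_{ij}V \to \Cob^I(k)$ be a connection, and put $P = \Mon(Q_{ij}V, (A^\flat)^I)$. The map $\gamma$ is an equivalence for $p_i = 0$ and for $p_j = 0$. Therefore (\ref{sq}) factors through a commutative square which has $P$ in place of $F(I)$, and the same three other vertices.

By adjunction, $P = \Mon(V, R)$, where $R$ consists, in degree $m$, of the maps from $\Sq[m]$ to the $(i,j)$-slices of $A^\flat$. The two maps out of $P$ are induced by the restrictions of $R$ to vertical and to horizontal strings. These are equivalences, by \ref{squares}(a) and \ref{turn}. A square whose left side is an equivalence has a filler, and this gives one for (\ref{sq}).
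\end{proof}

\subsection{The symmetry theorem}

\begin{thm}\label{symmetry}
Let $A$ be a complete monoidal symmetric cubical space, and $k \ge 0$. Forgetting the transpositions is an equivalence from the space of symmetric theories $\Cob(k) \to A$ to the space of theories of unbounded degree. Both are equivalent to
\begin{equation}\label{infty}
\lim_n \; \Mon(\Bord^n(k), \gl (A^\flat)^n).
\end{equation}
\end{thm}

\begin{proof}
(A) {\it $F$ inverts the injections between infinite sets.} Let $J = \{i_1, i_2, \dots\}$ and $K_m = \{i_1, \dots, i_m\}$. The map $F(J+j) \to F(J)$ is the limit of the maps $F(K_m+j) \to F(K_m)$. The fillers of Lemma \ref{filler} merge these two towers into one,
$$\cdots \to F(K_{m+1}+j) \to F(K_{m+1}) \to F(K_m+j) \to F(K_m) \to \cdots ,$$
in which both are cofinal. Hence $F(J+j) \to F(J)$ is an equivalence. For any countable $I \supset J$, we add the missing elements one at a time and pass to the limit.

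\Ndt (B) {\it Passing to the limit over injections.} The argument is borrowed from the theory of symmetric spectra (cf.\ \cite{Shp}). By construction, $F$ is the right Kan extension of its restriction to finite sets. So the space of symmetric theories is the limit of $F$ over the whole of $\mathcal I$.

Let $\mathcal I_\infty \subset \mathcal I$ be the full subcategory of infinite sets. For each $I \in \mathcal I$, the category of infinite sets $J$ under $I$ is weakly contractible, because of the natural maps
$$J \longrightarrow J \sqcup \N \longleftarrow I \sqcup \N .$$
Thus the limit can be computed on $\mathcal I_\infty$. Taking $I = \emptyset$ shows that $\mathcal I_\infty$ is weakly contractible, and by (A) the functor $F$ inverts all its arrows. The limit is therefore $F(\N)$.

Finally, each $(A^\flat)^n$ is pliable. Theorem \ref{comparison}, whose equivalence commutes with restriction to fewer directions, identifies $F(\N)$ with (\ref{infty}).
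\end{proof}

\section{The cubical cobordism hypothesis}

We now take $k = 0$. This is the only section where the cobordism hypothesis is used.

\subsection{Review of the globular statement}\label{CH}

Let $C$ be a monoidal $(\infty,n)$-category with duals: its objects are dualisable, and its $r$-morphisms have both adjoints for $0 < r < n$. An $n$-dimensional vector space $b$ is a bundle over a point, and the spaces
\begin{equation}
L_n(b) = \Mon(\Bord^n(0,b), C)
\end{equation}
form a local system on $BO(n)$. The cobordism hypothesis (\cite{Lu}, Theorems 2.4.6 and 2.4.18) says that:

\Ndt (i) evaluation on the point is an equivalence from $L_n(\R^n)$ to the space of objects of $C$, which thereby acquires an action of $O(n)$;

\Ndt (ii) for a bundle classified by $\theta \colon B \to BO(n)$, restriction to the fibres of $\theta$ is an equivalence from $\Mon(\Bord^n(0,\theta), C)$ to the space of sections of $\theta^* L_n$.

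\subsection{The classification}

An object of a complete monoidal space $A$ is {\it cubically dualisable} if it has a dual in the monoidal $\infty$-category formed by the arrows of $A^\flat$ in direction $1$. We write $\mathcal D(A)$ for the space of these objects.

\begin{thm}\label{hypothesis}
Assume the cobordism hypothesis, as stated in \ref{CH}.

\Ndt {\rm (a)} Let $A$ be a complete monoidal space with $n$ directions. Evaluation on the point is an equivalence
$$\Mon(\Cob^n(0,\R^n), A) \;\simeq\; \mathcal D(A).$$
For $\theta \colon B \to BO(n)$, the theories $\Cob^n(0,\theta) \to A$ are the sections over $B$ of the associated bundle with fibre $\mathcal D(A)$.

\Ndt {\rm (b)} Let $A$ be a complete monoidal symmetric cubical space. The stable orthogonal group $O$ acts on $\mathcal D(A)$, and the space of symmetric theories $\Cob(0) \to A$ is the space $\mathcal D(A)^{hO}$ of homotopy fixed points.
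\end{thm}

\begin{proof}
(a) Let $C \subset \gl A^\flat$ be the full subcategory on the dualisable objects. By Proposition \ref{adjoints} it has duals, and its space of objects is $\mathcal D(A)$. Every monoidal functor from $\Bord^n(0,\theta)$ to $\gl A^\flat$ lands in $C$. Now apply Theorem \ref{comparison} and \ref{CH}.

\Ndt (b) Apply (a) to the pliable spaces $(A^\flat)^n$, for $n \ge 1$. We get local systems $L_n$ on $BO(n)$, all with fibre $\mathcal D(A)$. The cylinder map gives a morphism $L_{n+1}(\R \oplus b) \to L_n(b)$, natural in $b$. It commutes with evaluation on the point, and is therefore an equivalence. Hence the $L_n$ are the restrictions of one local system $L$ on $BO = \mathrm{colim}_n\, BO(n)$.

Unoriented cobordisms correspond to the universal bundle, and forgetting a structure commutes with cylinders. So the tower in (\ref{infty}) is the tower of the spaces of sections of $L$ over $BO(n)$. Its limit is the space of sections over $BO$, and Theorem \ref{symmetry} completes the proof.
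\end{proof}

In particular, if $A$ is pliable and its objects have duals, the framed cubical theories are just the objects of $A$.

\subsection{Extending a theory of low degree}\label{low}

\begin{cor}
In the situation of Theorem \ref{hypothesis}{\rm (b)}, let the space of objects of $A$ be $r$-truncated, with $r \ge 1$. Restriction of symmetric theories to degree $r$ is a monomorphism. A theory $\Cob^{r+1}(0) \to A^{r+1}$ extends to a symmetric theory if and only if its value on the point lies in $\mathcal D(A)$, and the extension is then essentially unique.
\end{cor}

\begin{proof}
The map $BO(m) \to BO$ is $m$-connected, and $L$ has $r$-truncated fibres. Restriction of sections is thus a monomorphism for $m = r$, and an equivalence for $m = r+1$.

It remains to see that a theory of degree $r+1$, whose value on the point is in $\mathcal D(A)$, lands in $(A^\flat)^{r+1}$. By Theorem \ref{hypothesis}(a) it is a section of a local system on $BO(r+1)$ which contains $L_{r+1}$ as a union of components in each fibre. The section meets $L_{r+1}$ and the base is connected, so it lies in $L_{r+1}$.
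\end{proof}

\subsection{Cospans and cohomotopy}

Let $\mathbf X$ be an $\infty$-category with finite colimits, and let $\Sigma^p$ be the poset of non-empty intervals of $[p]$, under inclusion. The space $\Cosp^I(\mathbf X)(p)$ consists of the functors $\prod_i \Sigma^{p_i} \to \mathbf X$ which, in each variable, take the union of two overlapping intervals to a pushout. These cubical cospans form a complete symmetric cubical space, monoidal under sums (cf.\ \cite{Gr, Ha}).

It is pliable. Indeed, a monotone map $c \colon [p] \times [q] \to [1]$ induces
$$\Sigma^p \times \Sigma^q \to \Sigma^1, \qquad ([a,a'],[b,b']) \mapsto [c_{ab}, c_{a'b'}].$$
Composing a cospan with these maps respects the pushout condition, because two intervals of $[1]$ which meet are nested. This defines a map from $\Sq[1]$, and hence a companion; reversing cospans gives conjoints. Moreover, every object is its own dual, by the cospan $x + x \to x \leftarrow \emptyset$.

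By Theorem \ref{comparison}, every extended theory with values in iterated cospans extends uniquely to cubical cobordisms. This applies to the theory which takes a cobordism to the cospan of the homotopy types of its faces \cite{CHS}. Dually, it applies to the span-valued theory $W \mapsto \Map(W,S)$, whose components are the cohomotopy sets $[W,S]$.

\subsection{Comments}

The results are natural in $A$. A transversal direction of non-invertible maps in the target can therefore be included, by applying them to the spaces of transversal chains of each length.

Our setting differs from that of \cite{Gr} in two respects. The only maps between cobordisms are diffeomorphisms, with their topology, as is usual for TQFTs; \cite{Gr} admits all continuous maps which respect the faces. Also, weak compositions are expressed by Segal conditions, and the target is required to be complete. Completeness is what makes companions unique. We make no claim for non-complete targets, where a choice of companions may be additional data.

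\end{document}
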